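\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Massive Particles of Spin 0 and 1/2 in a Modified Kerr--Newman Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First-order maximal acceleration corrections, computed in Boyer--Lindquist coordinates, make the horizon of every Kerr--Newman black hole totally reflecting for massive particles of spin 0 and 1/2. Near a non-extreme horizon the probability is bounded by $e^{-\Gamma^2}$ times a power of $\Gamma$, the Lorentz factor of free fall, and this exponent is optimal. In the Schwarzschild field, reflection is lost if the conformal factor diverges like a power weaker than $(1-2M/r)^{-1}$.
\end{abstract}

\noindent PACS: 04.70.-s, 04.70.Bw, 04.62.+v

\bigskip

The search for a common geometrical basis for gravitation and quantum mechanics has repeatedly suggested that accelerations, like velocities, are bounded. Caianiello's model \cite{ma} builds this maximal acceleration (MA) into the metric of the tangent bundle of space-time. The uncertainty relations assign to it the value ${\cal A}_m=2mc^3/\hbar$ for a particle of mass $m$ \cite{ca}. The model and its applications are reviewed in \cite{rev}.

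An embedding procedure \cite{emb,SCH} reduces the theory to four dimensions. In a background $g_{\mu\nu}$ the particle then moves in the line element
\begin{equation}\label{emb}
d\tau^2=\sigma^2g_{\mu\nu}dx^\mu dx^\nu,\qquad
\sigma^2=1+\frac{\cal G}{{\cal A}_m^2},\qquad
{\cal G}=g_{\mu\nu}\ddot x^\mu\ddot x^\nu .
\end{equation}
In the first embedding, $\ddot x^\mu=d^2x^\mu/ds^2$ is evaluated on a geodesic of the background.

Feoli et al.\ \cite{SCH} found that (\ref{emb}) surrounds the Schwarzschild sphere with a shell that classical particles cannot enter. Bozza et al.\ extended this classical result to the Reissner--Nordstr\"om field \cite{RN} and to equatorial orbits in the Kerr field \cite{KERR}. In \cite{KERR} they also examined the fixed point of the embedding procedure. They obtained $\sigma^2\propto(1-2M/r)^{-3/5}$ by power counting and concluded that the barrier survives.

The quantum problem was taken up by Capozziello et al.\ \cite{CFLPS}. From the leading terms of the radial Klein--Gordon equation in the Schwarzschild field, they inferred that the density of a stationary state vanishes like $(r-2M)^4$. The same geometry was later applied to neutrino oscillations \cite{nu} and radiation bursts \cite{burst}, but we know of no further result on tunnelling through the shell. Wave packets, spin, and charged or rotating sources are not covered by \cite{CFLPS}. Nor does a vanishing density imply a vanishing flux, since the current contains the divergent factor $\sigma^2$.

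Here we treat spin 0 and spin 1/2 in the whole Kerr--Newman family, extreme members included. We prove total reflection and replace the power law by an exponential bound. For wave packets the bound is uniform in time, with a restriction on the azimuthal number of bosons when the source rotates. We also locate the rate of divergence of $\sigma^2$ at which reflection is lost.

The method adapts Agmon's weighted estimates \cite{Agmon}, in the form that applies to whole spectral subspaces \cite{Gri}. Related flat-space results on confinement and decay for Dirac operators can be found in \cite{Dirac}. Reflection by a potential that diverges at a horizon is known for extreme dilaton black holes \cite{HW}.

Two features of the model should be kept in mind. First, ${\cal G}$ is not a scalar. We compute it in Boyer--Lindquist coordinates, as in \cite{KERR}, and consider other coordinates afterwards. Second, the constants of the geodesic are fixed parameters of $\sigma$, as in \cite{CFLPS}, so the wave equations are linear. The particles are neutral, and $\hbar=c=G=1$. The letters $C$ and $c$ will denote positive constants.

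The background metric is
\begin{equation}\label{KN}
ds^2=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\theta^2
-\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2Mr+a^2+Q^2$, $a\ge0$ and $a^2+Q^2\le M^2$. We write $x=r-r_+$, with $r_+$ the larger root of $\Delta$. A prime denotes $\partial_r$.

Let $\tilde E$ and $\tilde L$ be the energy and axial angular momentum per unit mass. For $a=0$ we follow \cite{CFLPS}: ${\cal G}$ is computed at $\theta=\pi/2$, with any $\tilde E>0$ and any $\tilde L$, and that value is used on the whole sphere.

For $a>0$ we need a geodesic through each point off the equator as well. Carter's polar equation \cite{Carter} reads
\[
\Sigma^2\dot\theta^2=\mbox{const}+a^2(1-\tilde E^2)\sin^2\theta-\tilde L^2/\sin^2\theta .
\]
Fix $\tilde E\ge1$ and $v=\pm(\tilde E^2-1)^{1/2}$. The right side is stationary at the angle for which $\tilde L=av\sin^2\theta$, and the constant can be chosen to make it vanish there. This gives a geodesic of constant $\theta$ through every exterior point. We use this family, which is the analogue of radial fall.

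In both cases put $P=\tilde E(r^2+a^2)-a\tilde L$ and $b=\tilde L/\sin^2\theta-a\tilde E$. Then $P\ge\tilde Er^2$, $b$ is constant, and
\begin{gather}
\dot t-a\sin^2\theta\,\dot\phi=\frac{P}{\Delta},\qquad (r^2+a^2)\dot\phi-a\dot t=b,\label{geo}\\
\dot r^2=\frac{P^2}{\Sigma^2}-\frac{\Delta}{\Sigma}\left(1+\frac{b^2\sin^2\theta}{\Sigma}\right).\nonumber
\end{gather}
It follows that $\Sigma\dot\phi=aP/\Delta+b$, and that $\ddot r=\frac12(\dot r^2)'$ is bounded. Differentiating (\ref{geo}) along the orbit and inserting the result in (\ref{KN}), one finds
\begin{equation}\label{G}
{\cal G}=\frac{\dot r^2}{\Sigma^3\Delta^2}\left[\frac{\Sigma^2(P\Delta'-P'\Delta)^2}{\Delta}
-4r^2\sin^2\theta\,(aP+b\Delta)^2\right]-\frac{\Sigma\,\ddot r^2}{\Delta}.
\end{equation}
The conformal factor is given by $m^2\sigma^2=m^2+{\cal G}/4$. For $a=Q=0$ it is that of \cite{CFLPS}.

To describe its behaviour near the horizon, introduce the orthonormal frame
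\[
X_0=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Delta\Sigma}},\quad
X_1=\sqrt{\frac{\Delta}{\Sigma}}\,\partial_r,\quad
X_2=\frac{\partial_\theta}{\sqrt\Sigma},\quad
X_3=\frac{\partial_\phi+a\sin^2\theta\,\partial_t}{\sqrt\Sigma\,\sin\theta}.
\]
We write $\nabla=(X_1,X_2)$, and take divergences with respect to $dV=\Sigma\sin\theta\,dr\,d\theta\,d\phi$. The Lorentz factor of the geodesic relative to $X_0$ is
\begin{equation}\label{Gamma}
\Gamma=\frac{P}{\sqrt{\Delta\Sigma}} .
\end{equation}
If the hole is not extreme, $\Delta'(r_+)>0$. Both ${\cal G}$ and $|\nabla\Gamma^2|^2$ then equal $P^4\Delta'^2/(\Sigma\Delta)^3$ up to a factor $1+O(x)$. Therefore
\begin{equation}\label{eik}
m\sigma=\tfrac12|\nabla\Gamma^2|\,[1+O(x)].
\end{equation}

If the hole is extreme, $r_+=M$ and $\Delta=x^2$. The bracket in (\ref{G}) becomes $4(U_1^2-U_2^2)$, where
\[
U_1=\Sigma(P-\tilde Erx),\qquad U_2=r\sin\theta\,(aP+bx^2).
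\]
At $x=0$ one has $U_1+U_2\ge c$ and $U_1-U_2\ge PM(M-a)$. Hence $\sigma^2\ge cx^{-4}$ near the horizon if $Q\neq0$. For $a=M$ and small $x$,
\[
U_1-U_2\ge r^2(P-\tilde Erx)-r(MP+bx^2)=rx\,[M(M\tilde E-\tilde L)-bx]\ge cx,
\]
because $|\tilde L|\le M|v|<M\tilde E$. Hence $\sigma^2\ge cx^{-3}$ in the extreme Kerr field.

In all cases ${\cal G}$ is independent of $m$, tends to $+\infty$ at the horizon and is $O(r^{-4})$ at infinity. Thus $\sigma^2$ is positive in the whole exterior once $m$ is large enough. We assume this positivity, without which (\ref{emb}) is not a metric.

Now define
\begin{equation}\label{S}
S=\begin{cases}
\frac12\Gamma^2-N\ln\Gamma, & a^2+Q^2<M^2,\\[2pt]
c_0\,x^{-2}, & a^2+Q^2=M^2,\ Q\neq0,\\[2pt]
c_0\,x^{-3/2}, & a=M,
\end{cases}
\end{equation}
with $c_0>0$ small. Given any $\Lambda>0$, one can choose $N$ and then $x_0<M/2$ so that
\begin{equation}\label{H}
\sqrt\Delta\,\left(m\sigma-|\nabla S|\right)\ge\Lambda\qquad\mbox{for }0<x\le2x_0 .
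\end{equation}
In the first case $\nabla S=\frac12(1-N/\Gamma^2)\nabla\Gamma^2$, and $x\Gamma^2$ is bounded. By (\ref{eik}), the left side of (\ref{H}) therefore tends to $\Delta'(r_+)[N+O(1)]/(2\sqrt\Sigma)$ at the horizon. In the other two cases it diverges at least like $x^{-1}$ and $x^{-1/2}$ respectively.

We turn to the wave equations. In the metric (\ref{emb}), the Klein--Gordon equation is
\begin{equation}\label{KG}
(X_0^2-X_3^2)\psi-\sigma^{-2}\,\mathrm{div}(\sigma^2\nabla\psi)+m^2\sigma^2\psi=0 .
\end{equation}
On writing the spinor as $\sigma^{-3/2}\psi$, the Dirac equation becomes that of the background with mass $m\sigma$,
\begin{equation}\label{D}
i\gamma^A\left(X_A+\tfrac12\,\mathrm{div}X_A\right)\psi+B\psi=m\sigma\psi .
\end{equation}
The matrix $B$ is the contribution of the totally antisymmetric part of the spin connection. It is linear in the components of $\eta_{AB}\,\vartheta^A\wedge d\vartheta^B$, where $\vartheta^A$ is the coframe dual to $X_A$. Up to signs, these components are $2a\sqrt\Delta\cos\theta/\Sigma^{3/2}$ and $2ar\sin\theta/\Sigma^{3/2}$, so $B$ is bounded.

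We do not separate $r$ from $\theta$. Consider a smooth solution proportional to $e^{ik\phi}$, on the layer $0<x<M$ of a surface $t=$ const. Set
\[
\|\psi\|^2=\int|\psi|^2d\nu,\qquad
d\nu=\frac{\sigma^2dV}{\Delta}\ \ \mbox{(bosons)},\qquad
d\nu=\frac{dV}{\sqrt\Delta}\ \ \mbox{(fermions)}.
\]
Up to factors bounded above and below, these are the weights in the time components of the conserved currents. We say that $\psi$ has frequencies bounded by $\Omega>0$ if, for some $p$,
\begin{equation}\label{band}
\sup_{n\ge0}\,\Omega^{-n}\|x^p\partial_t^n\psi\|<\infty .
\end{equation}
This includes every mode of frequency $|\omega|\le\Omega$, real or complex, that grows at most like a power of $1/x$.

Let $w(r,\theta)\ge0$ be a Lipschitz function with compact support in the layer. Multiply (\ref{KG}) by $\sigma^2w^2\psi^*$, take the real part and integrate by parts. The only term of ${\rm Re}\,\psi^*(X_3^2-X_0^2)\psi$ with a coefficient singular on the axis is $-k^2|\psi|^2/(\Sigma\sin^2\theta)$. It is negative and can be dropped. This gives
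\begin{multline}\label{I0}
\int\sigma^2\left[|\nabla(w\psi)|^2+(m^2\sigma^2w^2-|\nabla w|^2)|\psi|^2\right]dV\\
\le C\int w^2|\psi|\left(|\partial_t^2\psi|+|k||\partial_t\psi|+k^2|\psi|\right)d\nu .
\end{multline}

For fermions we multiply (\ref{D}) by $\psi^\dagger$, rather than by $\bar\psi$, and take the real part. The matrices $i\gamma^j$, $j=1,2,3$, are Hermitian, anticommute and square to one. The terms $A=1,2$ therefore give $\frac12\,\mathrm{div}\,Y$, where
\[
Y=\sum_{j=1,2}(\psi^\dagger i\gamma^j\psi)X_j,\qquad |Y|\le|\psi|^2 .
\]
Since $\psi^\dagger i\gamma^3\psi$ does not depend on $\phi$, the term $A=3$ equals $\frac12a\Sigma^{-1/2}\sin\theta\,\partial_t(\psi^\dagger i\gamma^3\psi)$. The term $A=0$ is at most $C|\psi|(|\partial_t\psi|+|k||\psi|)/\sqrt\Delta$. Multiplying by $w^2$ and integrating by parts, we obtain
\begin{equation}\label{I1}
\int(m\sigma w^2-w|\nabla w|)|\psi|^2dV\le C\int w^2|\psi|\left[|\partial_t\psi|+(1+|k|)|\psi|\right]d\nu .
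\end{equation}
In both inequalities the boundary terms at $\theta=0,\pi$ vanish because of the factor $\sin\theta$ in $dV$. The constants depend only on $M$, $a$ and $Q$.

Each $\psi_n=\Omega^{-n}\partial_t^n\psi$ solves the same equation as $\psi$. Define
\[
[\psi]_w=\sup_n\|w\psi_n\|,\qquad
{\cal N}^2=\sup_n\int_{x_0<x<2x_0}|\psi_n|^2d\nu ,\qquad K=1+|k|+\Omega .
\]
Both suprema are finite by (\ref{band}). Put $q=2$ for bosons and $q=1$ for fermions. When (\ref{I0}) or (\ref{I1}) is applied to $\psi_n$, its right side is at most $C_0K^q[\psi]_w^2$, with $C_0=C_0(M,a,Q)$. We fix $\Lambda$ by $\Lambda^q=2C_0K^q$, and then $N$ and $x_0$ by (\ref{H}).

Let $\eta(r)$ be a cut-off that equals 1 for $2\epsilon\le x\le x_0$, vanishes outside $\epsilon<x<2x_0$, and satisfies $|\eta'|\le C/x$. We take
\[
w=\eta\,e^{S_j},\qquad S_j=\min(S,\,2j-S).
\]
Then $|\nabla S_j|=|\nabla S|$ almost everywhere, and $S_j$ increases to $S$ as $j\to\infty$. Condition (\ref{H}) implies $\Delta^{q/2}[(m\sigma)^q-|\nabla S|^q]\ge\Lambda^q$. The left sides of (\ref{I0}) and (\ref{I1}) are therefore at least $\Lambda^q\|w\psi_n\|^2$, apart from terms containing $\eta'$.

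The terms supported in $x_0<x<2x_0$ are bounded by $C_1{\cal N}^2$, with $C_1$ independent of $n$, $j$ and $\epsilon$. Those supported in $\epsilon<x<2\epsilon$ have coefficients bounded by a power of $1/\epsilon$ times $e^{2S_j}\le e^{4j}e^{-2S}$. The factor $e^{-2S}$ vanishes faster than any power of $\epsilon$. By (\ref{band}), these terms tend to zero with $\epsilon$, uniformly in $n$. Taking the supremum over $n$ gives
\[
\Lambda^q[\psi]_w^2\le\tfrac12\Lambda^q[\psi]_w^2+C_1{\cal N}^2+o(1).
\]
We absorb the first term on the right, let $\epsilon\to0$, and then let $j\to\infty$. The result is the following.

\emph{In every modified Kerr--Newman geometry, a solution of (\ref{KG}) or (\ref{D}) with azimuthal number $k$ and frequencies bounded by $\Omega$ satisfies}
\begin{equation}\label{main}
\int_{x<x_0}e^{2S}\,|\partial_t^n\psi|^2d\nu\le C\,\Omega^{2n}{\cal N}^2,\qquad n=0,1,2,\dots
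\end{equation}
\emph{Here $S$ is given by (\ref{S}), and $N$, $x_0$ and $C$ do not depend on $\psi$ or on $t$.}

The proof used only (\ref{H}) with $\Lambda$ large, an upper bound on $\sigma$ by a power of $1/x$, and a lower bound on $S$ by a positive power of $1/x$. It applies to any smooth positive $\sigma(r,\theta)$ with these properties.

Consider first a mode of real frequency that satisfies (\ref{band}). Its flux through a sphere $r=$ const is independent of $r$, and so equals its average over $\epsilon<x<2\epsilon$. For fermions this average is bounded by a power of $1/\epsilon$ times the integral of $|\psi|^2d\nu$ over $x<3\epsilon$. The same holds for bosons, because (\ref{I0}), with $w$ a cut-off supported in $\epsilon/2<x<3\epsilon$, controls $\nabla\psi$. By (\ref{main}) the average tends to zero. \emph{The flux vanishes at every frequency and azimuthal number, so there is neither absorption nor superradiant amplification.}

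Wave packets require a positive conserved quantity ${\cal E}$. For fermions we take the total probability $\int J^tdV$, where
\[
J^t=\psi^\dagger\left[\frac{r^2+a^2}{\sqrt{\Delta\Sigma}}+\frac{a\sin\theta}{\sqrt\Sigma}\,\gamma^0\gamma^3\right]\psi .
\]
Since $a\sqrt\Delta\le ar\le(r^2+a^2)/2$, the density $J^tdV$ is positive, and it is comparable to $|\psi|^2d\nu$ in the layer. For bosons we take the energy
\[
{\cal E}=\int\sigma^2\left[g^{tt}|\partial_t\psi|^2+|\nabla\psi|^2+
\left(m^2\sigma^2-\frac{a^2k^2}{\Delta\Sigma}+\frac{k^2}{\Sigma\sin^2\theta}\right)|\psi|^2\right]dV ,
\]
and admit only azimuthal numbers for which
\begin{equation}\label{pos}
a^2k^2<\mu\equiv\inf_{x>0}\,m^2\sigma^2\Sigma\Delta .
\end{equation}
The product ${\cal G}\Delta$ diverges at the horizon and ${\cal G}$ is bounded below. Hence $\mu>0$, and $\mu\to\infty$ as $m\to\infty$. Thus (\ref{pos}) always holds for $a=0$ or $k=0$, and it holds for any given $k$ if $m$ is large enough. Under (\ref{pos}) the energy is positive and $\|\psi\|^2+\|\partial_t\psi\|^2\le C{\cal E}$.

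The conformal factor leaves the light cones unchanged, so a signal needs infinite $t$ to reach the horizon. Smooth data of compact support therefore keep compact support, and no boundary condition is needed. Their evolution conserves ${\cal E}$ and extends to a unitary group $e^{-iHt}$ on the completion in the norm ${\cal E}^{1/2}$.

A state with spectrum in $[-\Omega,\Omega]$ satisfies ${\cal E}(\partial_t^n\psi)\le\Omega^{2n}{\cal E}(\psi)$. At fixed $k$ it is smooth, by elliptic regularity on the surfaces $t=$ const. It therefore obeys (\ref{band}), with ${\cal N}^2\le C{\cal E}$ at all times.

Let $W(D,t)=\int_D|J^t|dV$ be the probability in a region $D$. For bosons $J^\mu=\sigma^2g^{\mu\nu}\,{\rm Im}(\psi\,\partial_\nu\psi^*)$, and in the layer
\[
|J^t|dV\le C\left(|\psi|^2+|\partial_t\psi|^2+a^2|\partial_\phi\psi|^2\right)d\nu .
\]
Applying (\ref{main}) with $n=0,1$ and summing over $k$ gives the next result.

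\emph{Consider a wave packet with spectrum in $[-\Omega,\Omega]$ and with $|k|\le k_0$, subject to (\ref{pos}) in the case of bosons. If the hole is not extreme, then for all large $\Gamma_0$}
\begin{equation}\label{prob}
\sup_t\,W(\Gamma>\Gamma_0,\,t)\le C{\cal E}\,\Gamma_0^{2N}e^{-\Gamma_0^2}.
\end{equation}
\emph{If it is extreme, then for small $\delta$ the quantity $\sup_tW(x<\delta,t)$ is at most $C{\cal E}\exp(-2c_0\delta^{-2})$ for $Q\ne0$, and at most $C{\cal E}\exp(-2c_0\delta^{-3/2})$ for $Q=0$.}

Such packets are dense. The remainder in an approximation by them contributes to $W$ at most a constant times its own ${\cal E}$, which is conserved. Consequently $\sup_tW(x<\delta,t)\to0$ as $\delta\to0$ for \emph{every} normalizable Dirac state, and for every scalar state of finite energy whose components satisfy (\ref{pos}).

When (\ref{pos}) fails, the ergoregion may make the field unstable \cite{Fried}, and we claim no bound uniform in time. Inequality (\ref{main}) still applies, to growing modes as well.

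The exponent in (\ref{prob}) cannot be increased for any non-extreme hole. To see this, take a scalar mode $\psi=e^{-i\omega t}u(r,\theta)$, for which
\[
{\cal L}u\equiv-\sigma^{-2}\,\mathrm{div}(\sigma^2\nabla u)+m^2\sigma^2u=\omega^2g^{tt}u .
\]
The potential $m^2\sigma^2/g^{tt}$ diverges at the horizon and equals $m^2[1-2M/r+O(r^{-2})]$ at infinity. The spectrum in $\omega^2<m^2$ is therefore discrete. It is not empty: a bump function $\chi(r/\rho)$ makes the quadratic form of ${\cal L}-m^2g^{tt}$ at most $C\rho-c\rho^2$, which is negative for large $\rho$. There is thus a normalizable ground state $u>0$, and ${\cal L}u\ge0$.

Put $S_+=\frac12\Gamma^2+N_1\ln\Gamma$. Then
\[
e^{S_+}{\cal L}\,e^{-S_+}=m^2\sigma^2-|\nabla S_+|^2+\sigma^{-2}\,\mathrm{div}(\sigma^2\nabla S_+).
\]
By (\ref{eik}), the first two terms together are at most $(C-cN_1)x^{-2}$. The last is $O(x^{-2})+N_1O(x^{-1})$, since $x^3\sigma^2$ is smooth and positive at the horizon. So ${\cal L}e^{-S_+}\le0$ on some layer $x\le x_1$ if $N_1$ is large.

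Choose $c$ so that $u-ce^{-S_+}\ge0$ at $x=x_1$. This difference has a non-negative lower limit at the horizon. It cannot have a negative interior minimum, since ${\cal L}$ would take a negative value there. Hence
\begin{equation}\label{lower}
u^2\ge c\,\Gamma^{-2N_1}e^{-\Gamma^2}\qquad\mbox{for }x\le x_1 .
\end{equation}
\emph{The ground state attains (\ref{prob}) up to a power of $\Gamma_0$, and does so at every latitude.}

In the Schwarzschild field the power can also be determined. Put $f=1-2M/r$ and $dr^*=dr/f$, and let a subscript $*$ denote $d/dr^*$. The radial function $R$ of a scalar mode obeys
\begin{equation}\label{rad}
\frac{(r^2\sigma^2R_*)_*}{r^2\sigma^2}+\left[\omega^2-f\left(\frac{l(l+1)}{r^2}+m^2\sigma^2\right)\right]R=0 .
\end{equation}
For $\chi=r\sigma R$ this becomes $\chi_{**}=V\chi$. The terms of $V$ other than $fm^2\sigma^2$ are bounded near the horizon, and (\ref{G}) gives
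\[
V=\left(\frac{\tilde E^2f'}{2f}\right)^2\left[1-\frac{\ell f}{\tilde E^2}+O(f^2)\right],
\qquad \ell=1+\frac{\tilde L^2}{4M^2}.
\]
The quantity $V^{-1/4}(V^{-1/4})_{**}$ is $O(f)$, and so is integrable at $r^*=-\infty$. The Liouville--Green theorem \cite{Olver} then provides two solutions asymptotic to $V^{-1/4}\exp(\pm\int\sqrt V\,dr^*)$. Here
\[
\sqrt V\,dr^*=\left[\frac{\tilde E^2}{2f^2}-\frac{\ell}{4f}+O(1)\right]df .
\]
The decaying solution is proportional to $f^{1/2-\ell/4}e^{-\tilde E^2/2f}$. Since $f^3\sigma^2$ tends to a constant,
\begin{equation}\label{exact}
|R|^2\sim C\,x^{\,7/2-\tilde L^2/8M^2}\,\exp\left(-\frac{2M\tilde E^2}{x}\right).
\end{equation}
This replaces the law $|R|^2\sim x^4$ of \cite{CFLPS}. The near-horizon equation written there is of modified Bessel type, and its solutions are exponential rather than oscillating.

For fermions the radial equations \cite{BW} are
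\begin{equation}\label{radD}
\begin{pmatrix}F_1\\F_2\end{pmatrix}_{\!*}=\left[\omega\begin{pmatrix}0&1\\-1&0\end{pmatrix}
+\sqrt f\begin{pmatrix}-\kappa/r&m\sigma\\ m\sigma&\kappa/r\end{pmatrix}\right]
\begin{pmatrix}F_1\\F_2\end{pmatrix},
\end{equation}
with $\kappa$ a non-zero integer. The logarithmic derivative of $|F_1|^2+|F_2|^2$ is at most $2\sqrt f\,(m\sigma+|\kappa|/r)$ in modulus. The integral of this bound, from $r^*$ to a fixed outer radius, is $\Gamma^2+O(\ln\Gamma)$. No fermion mode can therefore decay faster than $e^{-\Gamma^2}$ times a power of $\Gamma$.

We next examine the dependence on the coordinates, still for $a=Q=0$. If $r$ is replaced by $\rho(r)$, the only change in ${\cal G}$ is the substitution $\ddot r\to\ddot r+(\rho''/\rho')\dot r^2$. Suppose that $\rho''/\rho'=(\beta-1)/x+O(x^{-1/2})$ with $0<\beta<2$. The leading term of ${\cal G}$ is then multiplied by $1-(\beta-1)^2$. Condition (\ref{H}) holds for $S=\frac12\xi\Gamma^2$ whenever $0<\xi<\sqrt{\beta(2-\beta)}$. Reflection remains total, and the bound (\ref{prob}) becomes $C{\cal E}e^{-\xi\Gamma_0^2}$. Isotropic coordinates have $\beta=1/2$, so every $\xi<\sqrt3/2$ is allowed.

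Ingoing Eddington--Finkelstein coordinates behave differently. The metric and the infalling geodesics are smooth across the horizon, and so is $\sigma^2$. To cover this case and those in between, consider any positive factor $\sigma(r)$ such that
\begin{equation}\label{alpha}
\frac{d\ln\sigma^2}{d\ln f}=-\alpha+O(f^{\delta}),\qquad \alpha\ge0,\quad\delta>0 .
\end{equation}
If $\alpha>1$, then (\ref{H}) holds with $S=c_0x^{(1-\alpha)/2}$, and reflection is total.

Suppose instead that $\alpha<1$. We use Levinson's theorem \cite{CL}. It states that a linear system whose matrix is a constant with distinct eigenvalues, plus an integrable term, has solutions asymptotic to each exponential solution of the constant system. Up to coefficients that decay exponentially as $r^*\to-\infty$, Eq.~(\ref{rad}) is
\[
R_{**}-\frac{\alpha}{2M}R_*+\omega^2R=0 .
\]
For $\omega>\alpha/4M$ it therefore has a solution
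\[
R\sim e^{\alpha r^*/4M-i\varpi r^*},\qquad \varpi=\left(\omega^2-\frac{\alpha^2}{16M^2}\right)^{1/2},
\]
with the corresponding asymptotic form for $R_*$. Since $\sigma^2\sim Ce^{-\alpha r^*/2M}$, the conserved flux $r^2\sigma^2\,{\rm Im}(R^*R_*)$ is a negative constant. For $\alpha>0$ this happens although $|R|^2\propto f^\alpha$ vanishes at the horizon.

In (\ref{radD}) the second matrix, with its factor $\sqrt f$, is integrable. For $\omega>0$ there is thus a solution asymptotic to $(1,-i)e^{-i\omega r^*}$, whose conserved flux ${\rm Im}(F_1^*F_2)$ equals $-1$.

\emph{The threshold is therefore $\alpha=1$. Above it reflection is total. Below it the horizon absorbs fermions of every frequency $\omega>m$, and bosons with $\omega>\max(m,\alpha/4M)$.} The first embedding has $\alpha=3$ in Schwarzschild coordinates and $\alpha=0$ in ingoing coordinates.

It remains to place the fixed point of \cite{KERR} on this scale. In that work the acceleration is computed along the modified orbit, and dots denote derivatives with respect to $\tau$. For radial motion, $\dot t=\tilde E/(f\sigma^2)$ and $\dot r^2=(\tilde E^2-f\sigma^2)/\sigma^4$. Put
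\[
y=\frac{f\sigma^2}{\tilde E^2},\qquad \lambda=\frac{d\ln y}{d\ln f}.
\]
The fixed point equation ${\cal A}_m^2(\sigma^2-1)=f\,\ddot t^{\,2}-\ddot r^2/f$ then reads
\begin{gather}
{\cal A}_m^2(\sigma^2-1)=\frac{\tilde E^4f'^2}{f^3\sigma^8}\,\Pi,\label{fix}\\
\Pi=(1-y)\lambda^2-\left[(1-\tfrac y2)\lambda-(1-y)\right]^2
=(2-y)(1-y)\lambda-(1-y)^2-\tfrac14y^2\lambda^2 .\nonumber
\end{gather}
Take any continuously differentiable solution with $\sigma^2>1$ near the horizon, so that $\Pi>0$. The first form of $\Pi$ gives $y<1$. The second then gives $\lambda>(1-y)/(2-y)>0$.

Thus $y$ decreases towards the horizon, $\lambda$ is bounded below by a positive constant, and $y=O(f^c)$. Integrating the inequality $\lambda\ge\frac12-\frac y2$ improves this to $y=O(f^{1/2})$. Equation (\ref{fix}) now shows that $\Pi=O(f^{1/2})$.

The quadratic equation for $\lambda$ then has the roots $\frac12+O(f^{1/2})$ and $[8+o(1)]/y^2$. By continuity, $\lambda$ follows one of them for all small $f$. The second would give $d(y^2)/d\ln f\to16$, which is impossible for a positive $y^2$ as $\ln f\to-\infty$. The first root therefore applies, and (\ref{alpha}) holds with
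\begin{equation}\label{half}
\alpha=\tfrac12 .
\end{equation}

Such solutions exist near the horizon. In the variables $\zeta=\sqrt f$ and $z=\zeta\sigma^2$, the first root has the form $\frac12+\zeta h(\zeta,z)$ with $h$ smooth. Then $dz/d\zeta=2zh$, a regular equation that can be solved for any $z(0)>0$. The value $\alpha=3/5$ of \cite{KERR} matches the orders of the two sides of (\ref{fix}) but not their signs, since it gives $\Pi\to-1/5$.

Both values lie below the threshold. We have not studied the continuation of these solutions to infinity. Any smooth positive continuation absorbs fermions with $\omega>m$ and bosons with $\omega>\max(m,1/8M)$.

In conclusion, the first embedding in Boyer--Lindquist coordinates makes every Kerr--Newman horizon totally reflecting for massive particles of spin 0 and 1/2. For non-extreme holes the suppression is $e^{-\Gamma^2}$ up to powers of $\Gamma$, and the exponent is exact and independent of the mass of the particle. For extreme holes we have proved exponential bounds, without optimizing their constants. The bounds hold at all times for Dirac wave packets, and for scalar packets subject to (\ref{pos}). The effect requires a sufficiently strong divergence of the conformal factor. It persists in isotropic coordinates, but is absent in ingoing coordinates and for the self-consistent factor of \cite{KERR}. Any conclusion about black hole formation in the model therefore depends on how the acceleration in (\ref{emb}) is defined.

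\end{document}
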